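# Small noise is a random initial condition: fluid limits beyond logarithmic times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turner showed that a Markov process with fluctuations of size $N^{-1/2}$ passes a planar saddle like a solution of its fluid equation started from a random point. We prove this in every dimension for all flows satisfying Axiom A and strong transversality, chaotic or not. The process can be coupled with a single solution, started from a Gaussian perturbation of the initial point, so that the two stay uniformly close up to any time $o(N)$. This time scale is optimal. For an arbitrary flow, the same holds up to any multiple of $\log N$, from almost every Lyapunov regular point. A version for rare events proves Mikami's conjecture on exit times for every hyperbolic equilibrium.

## 1. Introduction

### 1.1 Setting

Put $\varepsilon=N^{-1/2}$. Let $C_b^\infty$ denote the functions that are bounded together with all their derivatives. The process $X=X^N$ starts at $x\in\mathbb R^d$ and is of one of two types.

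**(J)** $X$ jumps by $j/N$ at rate $N\beta^N_j(X)$, where $j$ runs over a finite set generating the group $\mathbb Z^d$. Here $\beta_j^N=\beta_j+N^{-1}\tilde\beta_j^N$, with $\beta_j\in C_b^\infty$, $\inf\beta_j>0$, and $\tilde\beta_j^N$ bounded in $C_b^\infty$. Put $b=\sum j\beta_j$ and $a=\sum jj^{\mathsf T}\beta_j$.

**(D)** $dX=b(X)\,dt+\varepsilon a(X)^{1/2}dW$, with $a,b\in C_b^\infty$ and $a$ uniformly positive definite.

A model satisfying these conditions only near a compact set is covered, until it leaves that set, by changing the coefficients elsewhere.

Let $\varphi_t$ be the flow of $b$, and let $\Phi_t(x)=D\varphi_t(x)$. We compare $X$ with
$$Y_t=\varphi_t(x+\varepsilon Z),\qquad Z\sim\mathcal N(0,\Sigma(x)),$$
where $\Sigma(x)$ depends neither on $N$ nor on the time horizon.

### 1.2 Previous results

Kurtz's approximations [Ku] have errors that grow exponentially in time, so in general they reach only times $c\log N$. Much longer times are known near a stable equilibrium [P].

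Turner [T] found the random fluid limit near a planar saddle. For diffusions, passage near saddles is studied in [K1, D, AB], and along heteroclinic networks in [B]. Random initial conditions also arise in escape from boundary equilibria [BHKK, BCK]. These results concern passage near finitely many equilibria, in time $O(\log N)$.

Mikami [M] conjectured the exponent of the probability of an unusually long stay near a hyperbolic equilibrium. Bakhtin and Chen [BC] proved it, in a sharper form, for diffusions near a repelling equilibrium with simple real eigenvalues and a $C^5$ linearization. Rare events near planar saddles are treated in [BCP].

For chaotic hyperbolic attractors, Kifer [K2, K4] proved that stationary laws of many random perturbations converge to the Sinai–Ruelle–Bowen (SRB) measure. Noisy and true orbits are compared in a time-averaged sense in [OW, To]. The shadowing lemma gives a true orbit near a noisy one, after a time change. It says nothing about the law of that orbit, and shadowing orbits can be statistically atypical [CW]. I know of no earlier result identifying the law of the whole path, in the uniform norm, after a chaotic drift has amplified the noise to order one.

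### 1.3 Results

Let $E^\pm(y)=\{v:\Phi_t(y)v\to0\text{ as }t\to\pm\infty\}$. Call a compact set $K$ **transversal** if
$$E^+(y)+E^-(y)+\mathbb Rb(y)=\mathbb R^d$$
for every $y$ whose full orbit lies in $K$.

This holds if the maximal invariant set in $K$ is hyperbolic. It also holds if the flow on $K$ satisfies Axiom A and strong transversality, the conditions that characterize structurally stable flows [H]. Call $K$ **trapping** if $\varphi_t(K)\subset\operatorname{int}K$ for $t>0$.

**Theorem 1.** *Let $K$ be transversal and trapping. There are bounded, uniformly positive definite matrices $\Sigma(x)$, $x\in K$, such that for every $T=T_N=o(N)$ one can couple $X$ and $Z$ with*
$$\sup_{t\le T}\big|X_t-\varphi_t(x+N^{-1/2}Z)\big|=O_{\mathbb P}\Big(\frac{\sqrt T+\log N}{\sqrt N}\Big),$$
*uniformly in $x\in K$. In particular, the supremum tends to $0$ in probability.*

There is no time change. The vector $Z$ depends on the whole path of $X$, but its law is exactly Gaussian.

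**Theorem 2 (rare events).** *Let $K$ be transversal and contain the forward orbit of $x$. There is a positive definite $\Sigma(x)$ with the following property. For every $\eta>0$ there is $c>0$ such that, for every $\nu$, all large $N$, and $\eta\log N\le T\le N^{1/5}$,*
$$\mathbb P(X\in\mathcal P)\le(1+N^{-c})\,\mathbb P(Y\in\mathcal P')+N^{-\nu},$$
$$\mathbb P(Y\in\mathcal P)\le(1+N^{-c})\,\mathbb P(X\in\mathcal P')+N^{-\nu}.$$
*Here $\mathcal P$ is any measurable set of paths $[0,T]\to K$, and $\mathcal P'$ is any measurable set containing all paths within uniform distance $\varepsilon T\log N$ of $\mathcal P$.*

The next theorem assumes no hyperbolicity. Call $y$ **regular** if, for some symmetric matrix $\Gamma$,
$$\|(\Phi_t(y)e^{-t\Gamma})^{\pm1}\|\le e^{o(t)}\qquad(t\to\infty).$$
This is forward Lyapunov regularity [Ka]. Regular points form an invariant Borel set. By Oseledets' theorem it contains almost every point of any bounded invariant region of a volume-preserving flow. It has positive volume whenever there is a hyperbolic SRB measure [R, PS].

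**Theorem 3 (arbitrary drift).** *For Lebesgue almost every regular $x$ there is a positive definite $\Sigma(x)$ such that, for all $C_0,\delta>0$, one can couple $X$ and $Z$ with*
$$\mathbb P\Big(\sup_{t\le C_0\log N}|X_t-Y_t|>N^{-1/2+\delta}\Big)\to0 .$$

In all three theorems the unstable part of $Z$ is explicit. If $\zeta_t=\Phi_t(x)^{-\mathsf T}\zeta$ decays exponentially, then
$$\operatorname{Var}\langle\zeta,Z\rangle=\int_0^\infty\zeta_t^{\mathsf T}a(\varphi_tx)\zeta_t\,dt.\tag{1}$$
For a planar saddle this is Turner's $\sigma_\infty^2$.

**Corollary 4 (Mikami's conjecture).** *Let $x_*$ be a hyperbolic equilibrium with eigenvalues $\lambda_1,\dots,\lambda_d$. Let $O\ni x_*$ be a bounded open set whose closure contains no other full orbit. Suppose the forward orbit of $x$ lies in $O$. Then for every $\alpha>0$,*
$$\mathbb P\big(X_t\in O\text{ for all }t\le\alpha\log\varepsilon^{-1}\big)=\varepsilon^{\sum_j(\alpha\operatorname{Re}\lambda_j-1)_++o(1)}.$$

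Stable directions, resonances, complex eigenvalues and Jordan blocks are all allowed.

**Corollary 5.** *Let $K$ be trapping, and let its maximal invariant set be a transitive hyperbolic attractor with SRB measure $\mu$.*

1. *If $\log N\ll T\ll N$, then $T^{-1}\int_0^Tf(X_t)\,dt\to\mu(f)$ in probability for bounded continuous $f$, uniformly in $x\in K$.*
2. *Let $\pi_N$ be stationary, or quasi-stationary for killing outside a neighbourhood of $K$. If $\pi_N(K)\to1$, then $\pi_N\Rightarrow\mu$.*

For stationary laws of diffusions, part 2 is due to Kifer [K2].

### 1.4 Sharpness

*The range $o(N)$ cannot be enlarged.* Take (D) in the plane with $a=I$, and with $\dot r=r(1-r^2)$, $\dot\theta=1$ on the annulus $\frac12\le r\le2$. For the diffusion, $\theta_t-t$ is a martingale with quadratic variation $\varepsilon^2\int_0^tr_s^{-2}ds\sim t/N$. For every solution of the ODE it is constant. So no initial law works up to time $cN$, and the error $\sqrt{T/N}$ is attained.

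*Transversality cannot be omitted.* Let $x$ lie on the stable manifold of a planar saddle whose contraction rate exceeds its expansion rate, with a connection to a second saddle. A diffusion following the connection leaves the second saddle in either direction with limiting probability $1/2$ [B, AB]. Solutions that start near $x$ and follow the connection lie on one side of it, so they all leave in the same direction.

### 1.5 Method

We sample $X$ at random times and deform the sampled path into a true orbit, along a vector field on path space. The main point is that the resulting likelihood ratio tends to one, although path space has dimension of order $T$. Random sampling times absorb the neutral flow direction.

The vector field uses the least-squares solution of the linearized equation, an idea from numerical shadowing [WHB]. The link between transversality and solvability of that equation is classical; see [PPT]. Shadowing was used for random perturbations by Kifer [K2].

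Constants $c,C>0$ may change from line to line. They never depend on $N$ or on the number of sampling times.

## 2. The Gaussian skeleton

Let $g(\cdot\,;Q)$ be the centred Gaussian density with covariance $Q$. With $\Phi_s=\Phi_s(x)$, put
$$Q_\tau(x)=\int_0^\tau\Phi_\tau\Phi_s^{-1}a(\varphi_sx)(\Phi_\tau\Phi_s^{-1})^{\mathsf T}ds .$$
For $\tau\in[\frac12,2]$ this is uniformly positive definite and $C_b^\infty$ in $(\tau,x)$.

Let $\gamma_t=(X_t-\varphi_tx)/\varepsilon$. By Gronwall's lemma and the usual martingale inequalities, $\sup_{t\le4}|\gamma_t|$ has uniformly bounded moments, and
$$\mathbb P\big(\sup_{t\le4}|\gamma_t|>\lambda\big)\le Ce^{-c\lambda^2},\qquad0\le\lambda\le\varepsilon^{-1}.\tag{2}$$

In case (D), let $p_\tau$ be the transition density. In case (J), put $p_\tau(x',x'')=N^d\,\mathbb P_{[x']}(X_\tau=[x''])$, where $[\cdot]$ is the nearest point of $x+N^{-1}\mathbb Z^d$. Define
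$$p^G_\tau(x',x'')=\varepsilon^{-d}g(\xi;Q_\tau(x')),\qquad\xi=(x''-\varphi_\tau x')/\varepsilon .$$

**Lemma 1.** *There is $C$ such that for every $M$ and all large $N$,*
$$|p_\tau/p^G_\tau-1|\le C\varepsilon(1+|\xi|)^C$$
*whenever $\tau\in[\frac12,2]$ and $|\xi|\le M\sqrt{\log N}$.*

*Proof.* Rounding changes $\xi$ by $O(\varepsilon)$ and $Q_\tau$ by $O(\varepsilon^2)$. We may therefore ignore it and write $x$ for the starting point. Let $\psi(\theta)=\mathbb Ee^{i\theta\cdot\gamma_\tau}$.

*Low frequencies.* Fix $k$. Taylor's formula writes the generator of $\gamma$ as
$$\mathcal A_s=\sum_{l<k}\varepsilon^l\mathcal A_s^l+\varepsilon^k\mathcal R_s,\qquad \mathcal A^0_s=(Db(\varphi_sx)z)\cdot\nabla+\tfrac12a(\varphi_sx):\nabla^2 .$$
Each $\mathcal A^l_s$ is a differential operator with polynomial coefficients. The remainder $|\mathcal R_sf(z)|$ is at most a polynomial in $|z|$ times the $C^{k+2}$ norm of $f$ on the unit ball about $z$. All bounds are uniform.

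Solve successively
$$(\partial_s+\mathcal A^0_s)f^l_s=-\sum_{n=1}^l\mathcal A^n_sf^{l-n}_s,\qquad f^0_\tau=e^{i\theta\cdot z},\quad f^l_\tau=0\ \ (l\ge1).$$
The function $f^0_s$ is a Gaussian characteristic function, with $\nabla f_s^0=i\theta_sf^0_s$ and $\theta_s$ linear in $\theta$. Conjugating $\partial_s+\mathcal A^0_s$ by $f_s^0$ adds the term $i(a\theta_s)\cdot\nabla$, which lowers degrees in $z$. Hence each $f^l_s/f^0_s$ is a polynomial in $(\theta,z)$ with bounded coefficients.

Dynkin's formula for $\sum_{l<k}\varepsilon^lf^l$ now gives, with polynomials $P_l$,
$$\psi(\theta)=e^{-\theta^{\mathsf T}Q_\tau\theta/2}\Big(1+\sum_{1\le l<k}\varepsilon^lP_l(\theta)\Big)+O\big(\varepsilon^k(1+|\theta|)^{C_k}\big).\tag{3}$$

*High frequencies.* Let $\Theta=\mathbb R^d$ in case (D), and $\Theta=[-\pi/\varepsilon,\pi/\varepsilon]^d$ in case (J). We claim that for every $l$,
$$\int_\Theta|\theta|^{2l}|\psi(\theta)|^2d\theta\le C_l\,\varepsilon^{-d}.\tag{4}$$
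In case (D), $\gamma$ is uniformly elliptic and the derivatives of its coefficients are bounded uniformly in $\varepsilon$. So (4) follows from the standard density bounds [KS].

In case (J), the mass function $\pi_t$ of $N(X_t-x)$ satisfies
$$\dot\pi=N\sum_j(S_j-1)(\beta_j^N\pi),\qquad S_jf(n)=f(n-j).$$
Here the rates are functions on $\mathbb Z^d$ whose $l$-th differences are $O(N^{-l})$. Put $\nabla_i=\sqrt N(S_{e_i}-1)$ and $\mathcal E_l=\sum_{|\alpha|=l}\|\nabla^\alpha\pi\|_2^2$. We have
$$2\langle f,(S_j-1)(\beta f)\rangle=\sum_n\beta(n)\big[f(n+j)^2-f(n)^2-(f(n+j)-f(n))^2\big].$$
Since the jumps generate $\mathbb Z^d$, this gives
$$2N\sum_j\langle f,(S_j-1)(\beta^N_jf)\rangle\le C\|f\|_2^2-c\sum_i\|\nabla_if\|_2^2 .$$
For $|\alpha|=l$, Leibniz's rule gives
$$\|\nabla^\alpha(\beta_j^N\pi)-\beta_j^N\nabla^\alpha\pi\|_2\le CN^{-1/2}\sum_{n<l}\mathcal E_n^{1/2}.$$
Summing by parts in this commutator term, we obtain
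$$\dot{\mathcal E}_l\le-c\,\mathcal E_{l+1}+C\sum_{n\le l}\mathcal E_n.$$
For small $\delta$, the quantity $\sum_{n\le l}(\delta t)^n\mathcal E_n$ therefore has derivative at most $C$ times itself on $[0,2]$. It starts at $1$, so $\mathcal E_l(\tau)\le C_l$. Plancherel's identity gives (4).

*Inversion.* The quantity $\varepsilon^dp_\tau$ equals $(2\pi)^{-d}\int_\Theta e^{-i\theta\cdot\xi}\psi(\theta)\,d\theta$. Use (3) for $|\theta|\le\varepsilon^{-1/(C_k+d)}$. Elsewhere use Cauchy–Schwarz and (4), with $l$ large. This yields, with polynomials $\tilde P_l$,
$$\varepsilon^dp_\tau=g(\xi;Q_\tau)\Big(1+\sum_{1\le l<k}\varepsilon^l\tilde P_l(\xi)\Big)+O(\varepsilon^{k-1}).$$
In the stated range $g\ge c\,\varepsilon^{CM^2}$, and the terms with $l\ge2$ are $o(\varepsilon)$. Take $k$ large. ∎

Let $H(s)=1/(1-s^2)$ for $|s|<1$. For $0<w\le\frac14$, let $h_w$ be the probability density on $(1-w,1+w)$ proportional to $e^{-H((\tau-1)/w)}$.

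Take $\tau_1,\dots,\tau_m$ independent with density $h_w$, and independent of $X$. Put $t_{-1}=0$ and $t_n=1+\tau_1+\dots+\tau_n$. Let $x_n=X_{t_n}$ for $0\le n\le m$, adding in case (J) an independent uniform point of $N^{-1}(-\frac12,\frac12)^d$. The **skeleton** is
$$u=(u_0,\dots,u_m),\qquad u_0=x_0,\quad u_n=(x_n,\tau_n).$$
Its density is
$$p(u)=p_1(x,x_0)\prod_{n=1}^mh_w(\tau_n)\,p_{\tau_n}(x_{n-1},x_n).$$
Define $p^G(u)$ in the same way from $p_\tau^G$. We also use a **frozen** version, in which every $\tau_n=1$ and all time variables and factors $h_w$ are omitted.

By Lemma 1 and (2), $\int(\sqrt{p_\tau}-\sqrt{p^G_\tau})^2dx''\le C\varepsilon^2$. Integrating out the variables from last to first gives $\int\sqrt{pp^G}\ge(1-C\varepsilon^2)^{m+1}$. Hence
$$\|p-p^G\|_{L^1}\le C\varepsilon\sqrt{m+1}.\tag{5}$$

Call $X$ **calm** if $|X_{t_n+t}-\varphi_t(X_{t_n})|\le\varepsilon\log N$ for all $t\le4$ and $-1\le n\le m$. For $m\le N$, (2) shows that this fails with probability smaller than any power of $N^{-1}$.

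## 3. Transport to true orbits

Everything in this section also applies to the frozen version.

For a configuration $u$ with all $\tau_n\in(\frac12,2)$, define its defects
$$F_n(u)=x_n-\varphi_{\tau_n}(x_{n-1}),\qquad1\le n\le m.$$
Their derivative $L=DF$ is
$$(Lv)_n=v^x_n-A_nv^x_{n-1}-b_nv_n^\tau,\qquad A_n=\Phi_{\tau_n}(x_{n-1}),\quad b_n=b(\varphi_{\tau_n}x_{n-1}).$$
Put $G=LL^{\mathsf T}$. The zeros of $F$ are the sampled orbits $u^\circ=u^\circ(y,\sigma)$, with time steps $\sigma_n$ and points $y_n=\varphi_{\sigma_1+\dots+\sigma_n}(y)$.

Let $R(u)$ be a smooth right inverse of $L(u)$ on an open set $\Omega$. Define $\chi$ by
$$\operatorname{div}_u(R(u)\xi)=\sum_k\chi_k(u)\cdot\xi_k .$$
For $\xi\in(\mathbb R^d)^m$, solve
$$u'(s)=\varepsilon R(u(s))\xi,\qquad u(0)=u^\circ(y,\sigma).\tag{6}$$
Put $\Psi(y,\sigma,\xi)=u(1)$ whenever the solution exists in $\Omega$ up to $s=1$.

**Lemma 2.** *The map $\Psi$ is injective, $F(\Psi)=\varepsilon\xi$, and*
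$$|\det D\Psi|=\varepsilon^{dm}\exp\Big(\varepsilon\int_0^1\chi(u(s))\cdot\xi\,ds\Big).$$

*Proof.* Along (6), $dF/ds=\varepsilon\xi$. So $u(1)$ determines $\xi$, and solving backwards determines $u^\circ$.

The change of coordinates $u\mapsto(x_0,\tau,F)$ is triangular with determinant of modulus one. In these coordinates the time-one map of (6) has the form
$$(x_0,\tau,F)\mapsto(J(x_0,\tau,F;\xi),\,F+\varepsilon\xi),$$
while $\Psi=(J(y,\sigma,0;\xi),\varepsilon\xi)$. Thus $|\det D\Psi|$ is $\varepsilon^{dm}$ times the Jacobian of the time-one map. Apply Liouville's formula. ∎

### The reference law

Put $\bar x=\varphi_1x$, $Q_*=Q_1(x)$ and $\bar S_k=Q_1(\varphi_kx)^{1/2}$. Given a summable sequence of matrices $\bar U_k$, chosen below, put $B_k=\bar U_k\bar S_k$.

Under a law $\mathbb Q$, let $\omega_0,\omega_1,\dots$ be standard Gaussian vectors and let $\sigma_1,\dots,\sigma_m$ have density $h_w$, all independent. Define
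$$Z=\Phi_1(x)^{-1}\Big(Q_*^{1/2}\omega_0-\sum_{k\ge1}B_k\omega_k\Big),\qquad\Sigma(x)=\operatorname{Cov}Z.\tag{7}$$
Then put
$$y=\varphi_1(x+\varepsilon Z),\qquad S_n=Q_{\sigma_n}(y_{n-1})^{1/2},\qquad\xi_n=S_n\omega_n .$$
The vector $z_*=\Phi_1(x)Z+\sum_{k\le m}B_k\omega_k$ is independent of $(\sigma,\omega_1,\dots,\omega_m)$. Its covariance is $Q_*'=Q_*+\sum_{k>m}B_kB_k^{\mathsf T}$. Therefore $(y,\sigma,\xi)$ has density
$$q=\frac{\det\Phi_1(x)}{\varepsilon^d\det\Phi_1(x+\varepsilon Z)}\,g(z_*;Q_*')\prod_{n=1}^mh_w(\sigma_n)\,g(\xi_n;S_n^2).$$
Bayes' formula also gives:

**(C)** Given $Z=z$, the law of $(\sigma,\omega_1,\dots,\omega_m)$ has density at most $Ce^{C|z|^2}$ with respect to its unconditioned product law.

To prove a bound in $\mathbb Q$-probability, it thus suffices to prove it under the product law, uniformly for fixed $z$ in a bounded set.

By Lemma 2, with $u=\Psi(y,\sigma,\xi)$,
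$$p^G(u)\,|\det D\Psi|=q\,e^{\Lambda_0+\Lambda},\tag{8}$$
where
$$\Lambda_0=\log\frac{g((x_0-\bar x)/\varepsilon;Q_*)}{g(z_*;Q_*')}+\log\frac{\det\Phi_1(x+\varepsilon Z)}{\det\Phi_1(x)},$$
$$\Lambda=\sum_n\log\frac{h_w(\tau_n)\,g(\xi_n;Q_{\tau_n}(x_{n-1}))}{h_w(\sigma_n)\,g(\xi_n;Q_{\sigma_n}(y_{n-1}))}+\varepsilon\int_0^1\chi(u(s))\cdot\xi\,ds .$$

Suppose a calm path $X$ has skeleton $u=\Psi(y,\sigma,\xi)$. Since $y_n=Y_{1+\sigma_1+\dots+\sigma_n}$, and $b$ is bounded and Lipschitz,
$$\sup_{t\le t_m+4}|X_t-Y_t|\le C\Big(\varepsilon\log N+\varepsilon|Z|+\|u-u^\circ\|_\infty+\max_n\Big|\sum_{k\le n}(\tau_k-\sigma_k)\Big|\Big).\tag{9}$$

**Lemma 3.** *Suppose that $m=o(N)$, that $\Psi$ is defined with $\mathbb Q$-probability tending to one, and that $\Lambda_0+\Lambda\to0$ in $\mathbb Q$-probability. Then $X$ can be coupled with the variables of $\mathbb Q$ so that (9) holds with probability tending to one.*

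*Proof.* By (8) and injectivity, the common mass of $p^G$ and the image of $q$ under $\Psi$ is
$$\mathbb E_{\mathbb Q}\big[1\wedge e^{\Lambda_0+\Lambda};\ \Psi\text{ defined}\big]\to1.$$
By (5), we can couple a skeleton of law $p$ with $\Psi(y,\sigma,\xi)$ so that they agree with probability tending to one. Draw $X$ from its conditional law given the skeleton. ∎

## 4. Estimates under transversality

**Lemma 4.** *If $K$ is transversal, there is $\delta>0$ with the following property, for every $m$. If $\|F(u)\|_\infty\le\delta$ and all arcs $\varphi_{[0,\tau_n]}(x_{n-1})$ lie within $\delta$ of $K$, then $G(u)>\delta^2I$.*

*Proof.* Otherwise, along a sequence $\delta\to0$, there are such configurations and vectors $\zeta\ne0$ for which $f=L^{\mathsf T}\zeta$ satisfies $\|f\|_2\le\delta\|\zeta\|_2$.

Extend $\zeta$ and $f$ by zero to $\mathbb Z$. Put $\hat\zeta_n=\max_ke^{-\delta|n-k|}|\zeta_k|$, and define $\hat f$ likewise. Then
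$$\|\hat f\|_2^2\le C\delta^{-1}\|f\|_2^2\le C\delta\|\hat\zeta\|_2^2 .$$
So $\hat f_n\le C\sqrt\delta\,\hat\zeta_n$ for some $n$. Choose $k$ attaining the maximum in $\hat\zeta_n$, and normalize $|\zeta_k|=1$. For all $i$,
$$|\zeta_{k+i}|\le e^{\delta|i|},\qquad|f_{k+i}|\le C\sqrt\delta\,e^{\delta|i|}.$$

The components of $f_n$ are $\zeta_n-A_{n+1}^{\mathsf T}\zeta_{n+1}$ and $-\langle b_n,\zeta_n\rangle$, where $\zeta_0=\zeta_{m+1}=0$. Since $A_n^{\pm1}$ are bounded, $|\zeta_k|=1$ forces $k\to\infty$ and $m-k\to\infty$.

Recentre at $k$ and pass to a subsequential limit. We get a full orbit in $K$, through a point $y$, and a bounded two-sided sequence with
$$\zeta_n=A_{n+1}^{\mathsf T}\zeta_{n+1},\qquad|\zeta_0|=1,\qquad\langle\zeta_0,b(y)\rangle=0 .$$
The pairing of $\zeta_n$ with a solution of the variational equation is constant. Boundedness therefore implies that $\zeta_0$ annihilates $E^+(y)$ and $E^-(y)$. This contradicts transversality. ∎

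Fix this $\delta$. In this section and the next, take
$$\Omega=\{G>\delta^2I\},\qquad R=L^{\mathsf T}G^{-1}.$$
Then $\|R\|\le\delta^{-1}$. Write $R_{nk}$ for the block taking $\xi_k$ to the $n$-th component.

**Lemma 5.** *There is $c_0>0$ such that for $u,u'\in\Omega$, with $d_i=|u_i-u_i'|\wedge1$,*
$$|R_{nk}(u)|\le Ce^{-c_0|n-k|},\qquad|R_{nk}(u)-R_{nk}(u')|\le C\sum_ie^{-c_0|n-i|-c_0|i-k|}d_i,$$
$$|\chi_k(u)|\le C,\qquad|\chi_k(u)-\chi_k(u')|\le C\sum_ie^{-c_0|i-k|}d_i .$$

*Proof.* The matrix $G$ is block tridiagonal, with $\delta^2I\le G\le C_1I$. In the series
$$G^{-1}=C_1^{-1}\sum_{l\ge0}(I-G/C_1)^l,$$
only terms with $l\ge|n-k|$ contribute to block $(n,k)$. So $G^{-1}$ decays exponentially off the diagonal, as in [DMS]. This gives the first bound.

Each block of $L$ or $G$ is a $C_b^\infty$ function of boundedly many neighbouring $u_i$. The second bound follows from
$$G(u)^{-1}-G(u')^{-1}=G(u)^{-1}(G(u')-G(u))G(u')^{-1}.\tag{10}$$

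If $\partial$ differentiates a coordinate of $u_n$, then
$$\partial R=(\partial L)^{\mathsf T}G^{-1}-L^{\mathsf T}G^{-1}(\partial G)G^{-1}.$$
Here $\partial L$ and $\partial G$ are supported within bounded distance of $(n,n)$. Hence $|\partial R_{nk}|\le Ce^{-c|n-k|}$. Changing one factor at a time and using (10), we find that $\partial R_{nk}$ also satisfies the second bound. Summing over $n$ gives both bounds for $\chi_k$. ∎

Assume now that the forward orbit of $x$ lies in $K$. Let $\bar u$ be the infinite orbit of $\bar x$, sampled with unit steps. Its operator $G$ on $\ell^2$ is at least $\delta^2I$, because all its finite sections are. So $R(\bar u)$ is defined and decays as in Lemma 5. In (7) we choose
$$\bar U_k=R_{0k}(\bar u).$$
Then $\Sigma(x)$ is bounded and uniformly positive definite.

Let $m\le N$ and $N^{-1/4}\le w\le\frac14$. Put
$$H_n=H\Big(\frac{\sigma_n-1}w\Big),\qquad\rho_n=1+\sum_{k=1}^me^{-c_0|n-k|/4}|\xi_k|,\qquad v=R(u^\circ)\xi .$$
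Call $(y,\sigma,\xi)$ **$M$-good** if the arcs of $u^\circ$ lie within $\delta/2$ of $K$ and, for $1\le n\le m$,
$$|Z|,\ |\omega_n|\le M\sqrt{\log N},\qquad H_n\le M\log N.\tag{11}$$
We have $\mathbb Q(H_n>t)\le Ce^{-t}$. So for any $\nu$, condition (11) fails with probability $o(N^{-\nu})$ if $M$ is large.

**Lemma 6.** *For each $M$ and all large $N$, the map $\Psi$ is defined at all $M$-good points, and there:*

**(a)** $|u_n(s)-u_n^\circ|\le C\varepsilon\rho_n$ *and* $|u_n(1)-u^\circ_n-\varepsilon v_n|\le C\varepsilon^2\rho_n^2$.

**(b)** *We have*
$$|\Lambda|\le C\frac\varepsilon w\sum_nH_n^2\rho_n^3,\qquad|\Lambda-\varepsilon\Lambda'|\le C\frac{\varepsilon^2}{w^2}\sum_nH_n^3\rho_n^4 .$$
*Here, for fixed $(y,\sigma)$, $\Lambda'$ is an odd polynomial in $\xi$ satisfying $|\nabla_\xi\Lambda'|^2\le Cw^{-2}\sum_nH_n^4\rho_n^4$ for all $\xi$.*

**(c)** $|\Lambda_0|\le C(w^c+e^{-cm})(|Z|+\rho_0)^4$.

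*Proof.* By Lemma 4, $\Omega$ contains a sup-norm ball of fixed radius about $u^\circ$. By Lemma 5, $|u_n'(s)|\le C\varepsilon\rho_n=o(1)$ there. So $\Psi$ is defined and the first bound in (a) holds.

Since $\rho_i\le e^{c_0|n-i|/4}\rho_n$, Lemma 5 also gives
$$|u_n'(s)-\varepsilon v_n|\le C\varepsilon^2\sum_{i,k}e^{-c_0|n-i|-c_0|i-k|}\rho_i|\xi_k|\le C\varepsilon^2\rho_n^2 .$$
This proves (a).

For (b), note that $|\tau_n-\sigma_n|/w\le C\varepsilon\rho_n/w=o(1/H_n)$. Between the two arguments of $H$ we therefore have $|H'|\le CH_n^2$ and $|H''|\le CH_n^3$. The first two derivatives of $\log g(\xi_n;Q_\tau(x'))$ in $(\tau,x')$ are $O(\rho_n^2)$. By Lemma 5, $|\chi_k(u(s))-\chi_k(u^\circ)|\le C\varepsilon\rho_k$.

Taylor's formula and (a) give the two displayed bounds, with
$$\Lambda'=\ell(\xi)\cdot R(u^\circ)\xi+\chi(u^\circ)\cdot\xi .$$
Here $\ell$ is the gradient in $u$, at $u^\circ$ and with $\xi$ fixed, of $\sum_n\log\big(h_w(\tau_n)g(\xi_n;Q_{\tau_n}(x_{n-1}))\big)$. Its block $\ell_n$ is an even quadratic polynomial in $(\xi_n,\xi_{n+1})$, with
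$$|\ell_n|\le Cw^{-1}H_n^2\rho_n^2,\qquad|\nabla_\xi\ell_n|\le C\rho_n,$$
where we put $H_0=1$. Together with $|v_n|\le C\rho_n$ and $\|R\|\le C$, this gives the gradient bound.

For (c), we have $|u_i^\circ-\bar u_i|\le C^{i+1}w$. Choose $c$ so small that
$$1\wedge C^{i+1}w\le Ce^{c_0i/2}w^c.$$
Truncating $\bar u$ after $m$ steps changes $R_{0k}$ by $O(e^{-c_0m})$. This follows from (10), by deleting the blocks $(m,m+1)$ and $(m+1,m)$ of $G$. With Lemma 5 we obtain, for $k\le m$,
$$|R_{0k}(u^\circ)S_k-B_k|\le C(w^c+e^{-cm})e^{-c_0k/2}.$$
By (a),
$$\frac{x_0-\bar x}\varepsilon=\Phi_1(x)Z+\sum_{k\le m}R_{0k}(u^\circ)S_k\omega_k+O\big(\varepsilon(|Z|+\rho_0)^2\big).$$
This differs from $z_*$ by at most $C(w^c+e^{-cm})(|Z|+\rho_0)^2$. Also $|z_*|\le C(|Z|+\rho_0)$ and $|Q'_*-Q_*|\le Ce^{-cm}$. The last term of $\Lambda_0$ is $O(\varepsilon|Z|)$. These bounds give (c). ∎

## 5. Proofs of Theorems 1 and 2

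**Proof of Theorem 1.** We may assume $T\ge\log^2N$. Take
$$m=\lceil2T\rceil,\qquad w=(m/N)^{1/4}.$$
Then $t_m\ge T$, $w\to0$, and $\varepsilon^2m/w^2=w^2$.

By (C), we may fix $Z=z$ in a bounded set and work under the product law. Since $K$ is trapping, the forward orbit of $y$ lies in $K$ for large $N$. So $(y,\sigma,\xi)$ is $M$-good with probability tending to one, for a large fixed $M$.

Given $\sigma$, the $\xi_n$ are independent centred Gaussians with bounded covariances. All moments of $H_n$ and $\rho_n$ are bounded. Since $\Lambda'$ is odd, its conditional mean is zero. The Gaussian Poincaré inequality and Lemma 6(b) give
$$\mathbb E(\varepsilon\Lambda')^2+\mathbb E\big[|\Lambda-\varepsilon\Lambda'|;\ M\text{-good}\big]\le C\varepsilon^2m/w^2\to0 .$$
By Lemma 6(c), $\Lambda_0\to0$ in probability. So Lemma 3 applies.

It remains to bound (9). Lemma 6(a) gives $\|u-u^\circ\|_\infty\le\varepsilon\log N$ and
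$$\sum_{k\le n}(\tau_k-\sigma_k)=\varepsilon V_n+O\Big(\varepsilon^2\sum_k\rho_k^2\Big),\qquad V_n=\sum_{k\le n}v_k^\tau .$$
Given $\sigma$, the process $V$ is centred Gaussian. Since $\|R\|\le C$, it satisfies $\mathbb E(V_n-V_l)^2\le C|n-l|$. The Sudakov–Fernique comparison with Brownian motion gives $\mathbb E\max_n|V_n|\le C\sqrt m$.

The last term of (9) is therefore $O_{\mathbb P}(\varepsilon\sqrt m+\varepsilon^2m)=O_{\mathbb P}(\varepsilon\sqrt T)$. All constants are uniform in $x\in K$. ∎

**Proof of Theorem 2.** Take $m=\lfloor T\rfloor-2$ and $w=N^{-1/4}$. Since $mw\to0$, we have $t_m<T<t_m+4$ for all admissible time steps.

At $M$-good points, Lemmas 1 and 6 bound
$$|\log(p/p^G)(\Psi)|+|\Lambda|+|\Lambda_0|$$
by a power of $\log N$ times $\varepsilon m/w+w^c+e^{-cm}$. Here $\varepsilon m/w\le N^{-1/20}$. So there is $c=c(\eta)>0$ such that, for every $M$ and all large $N$,
$$(1+N^{-c})^{-1}\le\frac{p(\Psi)|\det D\Psi|}{q}\le1+N^{-c}\tag{12}$$
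at all $M$-good points. At these points the right side of (9) is less than $\varepsilon T\log N$.

*The second inequality.* If $Y\in\mathcal P$ and (11) holds, the point is $M$-good. Apply (12) to the set of these points. A calm path whose skeleton lies in the image of this set belongs to $\mathcal P'$. For large $M$, the failures of (11) and of calmness have total probability $o(N^{-\nu})$.

*The first inequality.* Choose $M'$ large. By (2), outside an event of probability $o(N^{-\nu})$, the path $X$ is calm and its skeleton satisfies
$$|x_0-\bar x|,\ \|F(u)\|_\infty\le M'\varepsilon\sqrt{\log N},\qquad H((\tau_n-1)/w)\le M'\log N .$$
Suppose also that $X\in\mathcal P$. Then the arcs of $u$ lie within $o(1)$ of $K$. By Lemma 4, $\Omega$ contains a sup-norm ball of fixed radius about $u$.

Put $\xi=F(u)/\varepsilon$ and run (6) backwards from $u$ for unit time. We reach a zero $u^\circ(y,\sigma)$ of $F$ within distance $CM'\varepsilon\sqrt{\log N}$ of $u$. Thus $u=\Psi(y,\sigma,\xi)$ for a point that is $M$-good with $M=CM'$. By (9), its path $Y$ belongs to $\mathcal P'$. Apply (12). ∎

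## 6. Proofs of Theorem 3 and formula (1)

**Proof of Theorem 3.** We use the frozen version, with $m=\lceil C_0\log N\rceil$.

*Step 1: choice of $x$.* For regular $y$, let $P(y)$ be the spectral projection of $\Gamma$ onto its positive eigenvalues. It is orthogonal, and its kernel consists of the vectors of subexponential growth. Hence it is a Borel function of $y$.

With $\Phi_n=\Phi_n(y)$, the formula
$$(\mathcal V_m(y)\xi)_n=\sum_{1\le k\le n}\Phi_n(I-P)\Phi_k^{-1}\xi_k-\sum_{n<k\le m}\Phi_nP\Phi_k^{-1}\xi_k$$
defines a right inverse of $L(u^\circ(y))$. Its zeroth component is
$$U(y)\xi=\sum_{k\le m}U_k(y)\xi_k,\qquad U_k(y)=-P\Phi_k^{-1}.$$
Regularity gives $\|\mathcal V_m(y)\|\le e^{o(m)}$ and exponential decay of $U_k(y)$.

Consider the Borel functions $y\mapsto(U_k(y))_k\in\ell^1$ and $y\mapsto\sup_me^{-m/j}\|\mathcal V_m(y)\|$, for $j\in\mathbb N$. By the theorems of Lusin and Lebesgue, almost every regular point is a density point of the regular set at which all these functions are approximately continuous. For almost every regular $x$, the point $\bar x=\varphi_1x$ has this property. Fix such an $x$ and take $\bar U_k=U_k(\bar x)$ in (7). Constants may now depend on $x$.

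Let $\kappa=N^\alpha$, with $0<\alpha<\min(1/40,\delta/7)$. Under $\mathbb Q$, the vector $(y-\bar x)/\varepsilon$ is tight and has bounded density. Hence, with probability tending to one,
$$y\text{ is regular},\qquad\|\mathcal V_m(y)\|\le\kappa/2,\qquad\|\xi\|_2\le\log N.\tag{13}$$
Moreover $\sum_k|U_k(y)-\bar U_k|\to0$ in probability.

*Step 2: choice of $R$.* On $\Omega=\{G>\kappa^{-2}I\}$, let $R(u)\xi$ minimize
$$\kappa^4|v_0-\bar U\xi|^2+\sum_{n\ge1}|v_n|^2\qquad\text{subject to }L(u)v=\xi .$$
Explicitly, with $\Xi\xi=(\bar U\xi,0,\dots,0)$ and $\mathsf W=\operatorname{diag}(\kappa^{-4}I,I,\dots,I)$,
$$R=\Xi+\mathsf WL^{\mathsf T}(L\mathsf WL^{\mathsf T})^{-1}(I-L\Xi).$$
Since $L\mathsf WL^{\mathsf T}\ge\kappa^{-6}I$, we have $\|R\|\le C\kappa^6$ and $\|DR\|\le C\kappa^{12}$.

On the event (13), $G(u^\circ)\ge4\kappa^{-2}I$. So $\Omega$ contains the ball of radius $c\kappa^{-2}$ about $u^\circ$. It follows that $\Psi$ is defined, and that
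$$\|u(s)-u^\circ\|_2\le C\varepsilon\kappa^6\log N,\qquad|\Lambda|\le\varepsilon\kappa^{12}(\log N)^C\to0,$$
$$(x_0-y)/\varepsilon=(R(u^\circ)\xi)_0+O(\varepsilon\kappa^{18}\log^2N).$$
The last error also tends to zero.

*Step 3: the initial term.* Comparing the minimizer with $\mathcal V_m(y)\xi$ gives
$$|(R(u^\circ)\xi)_0-\bar U\xi|\le|(U(y)-\bar U)\xi|+\kappa^{-1}\|\xi\|_2 .$$
This tends to zero in probability, by Step 1 and (C). So does
$$\bar U\xi-\sum_{k\le m}B_k\omega_k=\sum_{k\le m}\bar U_k(S_k-\bar S_k)\omega_k,$$
by dominated convergence.

Thus $(x_0-\bar x)/\varepsilon-z_*\to0$ in probability. As $z_*$ is tight and $Q_*'\to Q_*$, we get $\Lambda_0\to0$ in probability. Lemma 3 applies, and (9) is at most $N^{-1/2+7\alpha}$ with probability tending to one. ∎

**Proof of (1).** The quantity $\langle\zeta_t,b(\varphi_tx)\rangle$ is constant and tends to zero, so it vanishes.

Let $\xi$ be finitely supported. For either choice of $\bar U$, the equation $L(\bar u)v=\xi$ has a solution of subexponential growth with $v_0=\sum_k\bar U_k\xi_k$. Pair its $n$-th equation with $\zeta_{n+1}$ and sum. The sum telescopes:
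$$\sum_n\langle\zeta_{n+1},\xi_n\rangle=-\langle\zeta_1,v_0\rangle .$$
Hence $\bar U_k^{\mathsf T}\zeta_1=-\zeta_{k+1}$. By (7),
$$\operatorname{Var}\langle\zeta,Z\rangle=\sum_{k\ge0}\zeta_{k+1}^{\mathsf T}Q_1(\varphi_kx)\zeta_{k+1}.$$
The $k$-th term is the integral in (1) over $[k,k+1]$. ∎

## 7. Proofs of the corollaries

**Proof of Corollary 4.** Put $x_*=0$. The set $\overline O$ is transversal, and $\varphi_tx\to0$.

Split $\mathbb R^d=E_1\oplus E_2$ into the spectral subspaces of $B=Db(0)$ for $\operatorname{Re}\lambda\ge1/\alpha$ and $\operatorname{Re}\lambda<1/\alpha$. Let $k=\dim E_1$ and $\Sigma_1=\operatorname{tr}(B|_{E_1})$. The claimed exponent is $\vartheta=\alpha\Sigma_1-k$.

Fix $\lambda'\in(0,1/\alpha)$ larger than all real parts on $E_2$. For small $\eta>0$, choose an inner product making the splitting orthogonal, with
$$\langle Bz,z\rangle\ge(\alpha^{-1}-\eta)|z|^2\text{ on }E_1,\qquad\langle Bz,z\rangle\le\lambda'|z|^2\text{ on }E_2 .$$
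Choose a closed ball $\mathcal B\subset O$ about $0$, so small that $b|_{\mathcal B}$ extends to a field with $\|Db-B\|\le\eta$ everywhere.

*Reduction to a volume estimate.* By compactness there is $t_*$ such that every solution staying sufficiently close to $\overline O$ on $[0,T]$ lies in $\mathcal B$ on $[t_*,T-t_*]$. Increase $t_*$ so that the forward orbit of $x'=\varphi_{t_*}x$ lies in $\frac12\mathcal B$.

The density of $Y_{t_*}$ is at most $C\varepsilon^{-d}$ everywhere, and at least $c\varepsilon^{-d}$ within $\varepsilon$ of $x'$. Its mass beyond distance $\varepsilon\log N$ from $x'$ is smaller than any power of $\varepsilon$.

For $T'=\alpha\log\varepsilon^{-1}+O(1)$, let $\mathcal S=\{z:\varphi_{[0,T']}(z)\subset\mathcal B\}$. By Theorem 2, and since $\eta$ is arbitrary, it suffices to prove
$$\operatorname{Leb}\{z\in\mathcal S:|z-x'|\le\varepsilon\log N\}\le\varepsilon^{d+\vartheta-O(\eta)},\tag{14}$$
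$$\operatorname{Leb}\{z\in\mathcal S:|z-x'|\le\varepsilon\}\ge\varepsilon^{d+\vartheta+O(\eta)}.\tag{15}$$
For this we may use the extended field.

*Cones.* Let $\Delta$ be a difference of two solutions, or a solution of the variational equation. Inside the cone $|\Delta_2|\le|\Delta_1|$, the norm $|\Delta_1|$ grows at rate at least $\alpha^{-1}-3\eta$. Outside it, $|\Delta_2|$ grows at rate at most $\lambda'+2\eta$. For small $\eta$ the cone is forward invariant.

So for fixed $z_2$, the map $f(z_1)=(\varphi_{T'}(z_1,z_2))_1$ is an expanding diffeomorphism of $E_1$. The evolving tangent planes are graphs of slope at most one over $E_1$. Liouville's formula then gives
$$\det Df=e^{(\Sigma_1+O(\eta))T'}.$$

*Upper bound.* The image under $f$ of a slice of $\mathcal S$ is bounded. Each slice therefore has $k$-volume at most $\varepsilon^{\alpha\Sigma_1-O(\eta)}$. Integrating over $z_2$ gives (14).

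*Lower bound.* Fix $z_2$ with $|z_2-x_2'|\le\varepsilon/4$. Choose $z^*=(z_1^*,z_2)$ with $f(z_1^*)=(\varphi_{T'}x')_1$. The difference between the orbits of $z^*$ and $x'$ is either zero or outside the cone throughout $[0,T']$. Hence $|z^*-x'|\le\varepsilon/2$, and these orbits stay within $\varepsilon e^{(\lambda'+2\eta)T'}=o(1)$ of each other.

Now take $z$ in the same slice with $|f(z_1)-f(z_1^*)|\le\varepsilon^{4\alpha\eta}$. The difference between the orbits of $z$ and $z^*$ lies in the cone. It is therefore $o(1)$ throughout $[0,T']$, and $O(\varepsilon^{1+\alpha\eta})$ at time zero. So $z\in\mathcal S$ and $|z-x'|\le\varepsilon$. These points have $k$-volume at least $\varepsilon^{\alpha\Sigma_1+O(\eta)}$. Integrating over $z_2$ gives (15). ∎

**Proof of Corollary 5.** We use the large deviation bound for hyperbolic attractors [K3]. For continuous $f$ and $\eta>0$, there are $c,C>0$ with
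$$\operatorname{Leb}\Big\{y\in K:\Big|\frac1T\int_0^Tf(\varphi_ty)\,dt-\mu(f)\Big|>\eta\Big\}\le Ce^{-cT}.$$
The point $Y_1$ lies in $K$ with probability tending to one, and has density at most $CN^{d/2}$. Since $N^{d/2}e^{-cT}\to0$, part 1 holds for $Y$. Theorem 1 transfers it to $X$.

For part 2, start from $\pi_N$ and take $T=\log^2N$. By Theorem 1, the probability of being killed before $T$ tends to zero. Hence $\pi_N(f)=\mathbb Ef(X_t)+o(1)$, uniformly for $t\le T$. Average over $t$ and apply part 1. ∎
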